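# Positive curvature on Eschenburg orbifolds beyond Eschenburg metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Eschenburg 6-orbifold is described by two plane triangles with a common centroid. We prove that, for triangles in general position, the orbifold admits positive sectional curvature unless the triangles form a hexagram. In that case it admits almost positive curvature. This gives an open set of parameters whose orbifolds are positively curved, but are not diffeomorphic to any Eschenburg orbifold with a positively curved Eschenburg metric. We also exhibit infinitely many simply connected 7-orbifolds which are non-negatively curved and positively curved at every regular point, yet admit no positively curved metric. Hence the Deformation Conjecture fails for simply connected orbifolds.

## 1. Introduction

The study of positive sectional curvature has two basic tasks: to find examples, and to find obstructions which non-negatively curved spaces do not already satisfy. There has recently been much progress on the first. Positively curved metrics were constructed on $S^2\times S^2$ [BH26], on circle bundles over it [GFL26, Ott26], and on all homotopy 7-spheres [HLY26]. On the second, no closed simply connected manifold is known to admit non-negative but not positive curvature. Wulle and Zarei [WZ24] proposed looking for both examples and obstructions among orbifolds; see also [NW26, CR26]. This article finds both in the family of Eschenburg orbifolds.

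Let $p,q,a,b\in\mathbb Z^3$ with $\sum p_i=\sum q_i$ and $\sum a_i=\sum b_i$, and write $z^p=\operatorname{diag}(z^{p_1},z^{p_2},z^{p_3})$. Suppose that the action
$$(z,w)*A=z^pw^aA\,\bar w^b\bar z^q$$
of $T^2$ on $\mathrm{SU}(3)$ is almost free. Its quotient $\mathcal O=\mathcal O^{a,b}_{p,q}$ is an *Eschenburg 6-orbifold* [FZ07]. The points $P_i=(p_i,a_i)$ and $Q_i=(q_i,b_i)$ span two triangles $\Delta_P,\Delta_Q\subset\mathbb R^2$ with the same centroid.

The metrics studied in [FZ07, Yer15, WZ24] are the *Eschenburg metrics*, obtained by shrinking the bi-invariant metric along a subgroup $\mathrm U(2)$ acting from one side. By [Yer15] and [WZ24, Section 3], one of them is positively curved if and only if

$$\text{some edge of one triangle is disjoint from the other triangle.}\tag{E}$$

It is natural to ask whether (E) reflects the orbifold or only these metrics.

We say that the triangles are *in general position* if both are non-degenerate and no vertex of either lies on an edge of the other. They *form a hexagram* if, in addition, each edge of either triangle meets exactly two edges of the other.

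**Theorem A.** *Let $\mathcal O$ be an Eschenburg 6-orbifold whose triangles are in general position.*

1. *If the triangles do not form a hexagram, then $\mathcal O$ admits a metric of positive sectional curvature.*
2. *If they form a hexagram, then $\mathcal O$ admits a non-negatively curved metric which is positively curved outside a closed set of measure zero.*

*In both cases the metric is invariant under the natural 2-torus action on $\mathcal O$.*

The new case in part (1) is that every edge meets the other triangle and some vertex lies inside the other triangle. These orbifolds arise differently from the earlier ones. Under (E), $\mathcal O$ is a circle quotient of a 7-orbifold with a positively curved Eschenburg metric [Yer15]. In the new case, no circle in $T^2$ has a quotient of this kind.

Different parameters can give the same orbifold, so one must check that the examples are new. The parameters determine a rational plane $\Pi$ in a four-dimensional vector space $V$ (see Section 2). We write $\mathcal O_\Pi$ for the associated effective orbifold.

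**Theorem B.** *There is a non-empty open set $\mathcal U\subset\mathrm{Gr}_2(V)$ such that, for every rational $\Pi\in\mathcal U$, the orbifold $\mathcal O_\Pi$ admits positive sectional curvature and is not diffeomorphic to any Eschenburg orbifold satisfying* (E). *These orbifolds realize infinitely many diffeomorphism types.*

The last result is an obstruction valid for all metrics. The Deformation Conjecture asserts that a non-negatively curved simply connected manifold with a point of positive curvature can be deformed to positive curvature. Wilking [Wil02] showed that simple connectivity is needed. For orbifolds it does not suffice. Let $E_{p,q}$ denote the quotient of $\mathrm{SU}(3)$ by $z*A=z^pA\bar z^q$.

**Theorem C.** *Let $m,n\ge1$ be coprime, $p=(0,m,m)$ and $q=(0,-n,2m+n)$. The compact 7-orbifold $E_{p,q}$ has trivial orbifold fundamental group. It carries a non-negatively curved metric which is positively curved at every regular point. It admits no metric of positive sectional curvature.*

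These results fall short of the main goals of the field in two respects. They give neither a new smooth manifold nor an obstruction for smooth manifolds. We also do not decide whether the hexagram orbifolds admit positive curvature; we only show that our metrics on them do not.

To prove Theorem A, we shrink along $\mathrm U(2)$ from both sides. This idea is Wilking's [Wil02], and it has been applied to other biquotients, for instance in [Ker11]. We show that the zero curvature planes correspond exactly to the solutions of two incidence problems for the triangles. The main step is an identity in barycentric coordinates, which selects subgroups for which neither problem has a solution. For Theorem B, we show that the orders of the local groups generically determine $\Pi$ up to a duality, and we separate dual planes using the first Pontryagin class. The proof of Theorem C is short. It uses a totally geodesic $S^2\times S^1$, of the kind which occurs for invariant metrics in [GWZ08]. Here this submanifold is the singular set, so it persists for every metric.

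Section 2 collects the background, and Section 3 describes the metrics and their zero curvature planes. Theorems A, B and C are proved in Sections 4, 5 and 6.

## 2. An overview of Eschenburg orbifolds

### 2.1. Parameters

Let $\mathfrak t=\{x\in\mathbb R^3:\sum x_i=0\}$ and $V=\mathfrak t\oplus\mathfrak t$. Adding the same multiple of $(1,1,1)$ to $p$ and $q$ does not change the action, and likewise for $a$ and $b$. So we may regard $(p,q)$ and $(a,b)$ as vectors in $V$.

The effective orbifold depends only on the plane $\Pi$ that these vectors span, and it can always be represented by parameters for which $T^2$ acts effectively [WZ24, Section 2.2]. Changing the basis of $\Pi$ changes the pair of triangles by an affine map.

Permuting the $P_i$, permuting the $Q_i$, and interchanging the two triangles do not change the orbifold. We call these operations *equivalences*. They preserve condition (E).

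### 2.2. The singular set and the cohomology

For $\sigma\in S_3$, put
$$l_\sigma=\det\big(P_1-Q_{\sigma(1)},\,P_2-Q_{\sigma(2)}\big).$$
We use the following facts from [FZ07, Theorem A] and [WZ24, Section 2.3].

- The action is almost free if and only if all $l_\sigma\ne0$.
- For an effective action, the singular set lies in a union of nine 2-spheres joining six vertices $*_\sigma$.
- The local group at $*_\sigma$ has order $|l_\sigma|$.
- Along the interior of each sphere the local group is constant, and it is a subgroup of the groups at both ends.

Define two polynomials on $V$ by
$$B(x,y)=|x|^2-|y|^2,\qquad C(x,y)=x_1x_2x_3-y_1y_2y_3 .$$
By [WZ24, Theorem C],
$$H^*(\mathcal O_\Pi;\mathbb R)=\mathrm{Sym}(\Pi^*)/(B,C),\tag{2.1}$$
where linear forms have degree two.

Trivialize $T\mathrm{SU}(3)$ by left translations. This identifies $T\mathcal O_\Pi\oplus\mathbb R^2$ with the bundle associated to the adjoint representation of the right-hand torus. Hence
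$$p_1(\mathcal O_\Pi)=\sum_{i<j}(y_i-y_j)^2=3|y|^2.\tag{2.2}$$

## 3. A geometric description of the zero curvature planes

In this section we allow an almost free torus $T$ of dimension $d\in\{1,2\}$, with weights $P_i,Q_i\in\mathbb Z^d$. The case $d=1$ is used in Section 6.

### 3.1. The two-sided metric

Let $K=\mathrm S(\mathrm U(2)\times\mathrm U(1))$ be the stabilizer of the line $\mathbb Ce_3$. Write $X_{\mathfrak k}$ for the orthogonal projection of $X\in\mathfrak{su}(3)$ to the Lie algebra of $K$.

Give each factor of $K\times\mathrm{SU}(3)\times K$ the bi-invariant metric $\langle X,Y\rangle=-\operatorname{tr}XY$. The map
$$(k_1,A,k_2)\mapsto k_1^{-1}Ak_2$$
is the quotient by the free isometric action
$$(h_1,h_2)\cdot(k_1,A,k_2)=(h_1k_1,\,h_1Ah_2^{-1},\,h_2k_2).$$
It induces a $K\times K$-invariant metric on $\mathrm{SU}(3)$, which is a Cheeger deformation [Che73] of the bi-invariant one.

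This metric is invariant under left and right multiplication by diagonal matrices. It therefore descends to the quotient of $\mathrm{SU}(3)$ by $T$, where we call it the *two-sided metric*. By O'Neill's formula it is non-negatively curved.

For a unit vector $u=(u^1,u^2,u^3)\in\mathbb C^3$, put
$$\mu_P(u)=\sum_j|u^j|^2P_j,\qquad \mu_Q(u)=\sum_j|u^j|^2Q_j .$$

**Lemma 3.1.** *The two-sided metric has a zero curvature plane at $[A]$ if and only if there is a unitary basis $u_1,u_2,u_3$ such that, with $u_j'=A^{-1}u_j$:*

1. *$\mu_P(u_j)=\mu_Q(u_j')$ for $j=1,2,3$;*
2. *some $u_i$ and some $u_j'$ are orthogonal to $e_3$.*

*Proof.* Write $X'=\mathrm{Ad}_{A^{-1}}X$. The vectors at $(1,A,1)$ orthogonal to the $K\times K$-orbit are
$$\tilde X=(-X_{\mathfrak k},\,XA,\,X'_{\mathfrak k}),\qquad X\in\mathfrak{su}(3).$$
A generator of $T$ is a pair $(D_1,D_2)$ of diagonal matrices in $\mathfrak{su}(3)$. It lifts to the vector $(-D_1,0,-D_2)$. Hence $\tilde X$ is horizontal for $T$ exactly when
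$$\langle X,D_1\rangle=\langle X',D_2\rangle\quad\text{for all generators.}\tag{3.1}$$

By O'Neill's formula, a zero curvature plane lifts to a horizontal plane $\operatorname{span}\{\tilde X,\tilde Y\}$ with
$$[X,Y]=0,\qquad[X_{\mathfrak k},Y_{\mathfrak k}]=0,\qquad[X'_{\mathfrak k},Y'_{\mathfrak k}]=0.\tag{3.2}$$
The converse also holds (compare [Tap09]). Every vertical Killing field $W$ is the sum of a left-invariant and a right-invariant field. So $\langle\nabla_{\tilde X}W,\tilde Y\rangle$ is linear in the three brackets in (3.2), and the O'Neill term vanishes when they do.

The first equation in (3.2) says that $X$ and $Y$ span a Cartan subalgebra. This subalgebra is spanned by the matrices $\sqrt{-1}\,(u_ju_j^*-\tfrac13I)$ for some unitary basis $u_j$. Since $\sum P_j=\sum Q_j$, equation (3.1) for these matrices is condition (1).

Write $u_j=(v_j,c_j)\in\mathbb C^2\oplus\mathbb C$. The second equation in (3.2) says that $v_1v_1^*$ and $v_2v_2^*$ commute. This means that $v_1$ and $v_2$ are orthogonal or linearly dependent. Unitarity gives
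$$|\langle v_1,v_2\rangle|=|c_1c_2|,\qquad|\det(v_1,v_2)|=|c_3| .$$
So the second equation is equivalent to $c_1c_2c_3=0$, a form of Eschenburg's criterion [Esc82]. The third equation is the same condition for the basis $u_j'$. ∎

### 3.2. Two incidence problems

Let $d=2$. Choose an edge $E$ of $\Delta_P$ and an edge $F$ of $\Delta_Q$, with opposite vertices $P_*$ and $Q_*$. For $x\in E$, let $\bar x$ be its reflection in the midpoint of $E$. Define $\bar y$ for $y\in F$ in the same way. Consider the following conditions.

**(I)** $E\cap F\ne\emptyset$.

**(II)** There are $x\in E$ and $y\in F$ with $y\in[P_*,\bar x]$ and $x\in[Q_*,\bar y]$.

We call the pair $(E,F)$ *good* if neither condition holds. Relabel the vertices so that $P_*=P_3$ and $Q_*=Q_3$. The resulting two-sided metric on $\mathcal O$ is denoted by $g_{E,F}$.

**Proposition 3.2.** *The metric $g_{E,F}$ is positively curved if and only if $(E,F)$ is good.*

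*Proof.* Let $u\perp e_3$ be a unit vector. Then $x=\mu_P(u)$ lies in $E$, and every point of $E$ arises in this way. A unit vector $w$ orthogonal to $u$ and $e_3$ has $\mu_P(w)=\bar x$. Therefore every unit vector $v\perp u$ satisfies
$$\mu_P(v)=\tau P_*+(1-\tau)\bar x,\qquad\tau=|\langle v,e_3\rangle|^2,\tag{3.3}$$
and all $\tau\in[0,1]$ occur. The same statements hold for $\mu_Q$.

Suppose there is a zero curvature plane, and take $i,j$ as in Lemma 3.1. If $i=j$, then $\mu_P(u_i)\in E\cap F$, which is (I). Otherwise we may assume $i=1$ and $j=2$. Put
$$x=\mu_P(u_1)=\mu_Q(u_1'),\qquad y=\mu_P(u_2)=\mu_Q(u_2').$$
Then $x\in E$ and $y\in F$, and (3.3) gives (II).

Conversely, suppose $z\in E\cap F$. Choose $u_1,u_1'\perp e_3$ with $\mu_P(u_1)=\mu_Q(u_1')=z$. Choose $u_2\perp u_1$ and $u_2'\perp u_1'$ with $\tau=\tfrac12$. Then
$$\mu_P(u_2)=\tfrac12\Big(\sum P_j-z\Big)=\tfrac12\Big(\sum Q_j-z\Big)=\mu_Q(u_2').$$
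If (II) holds instead, use (3.3) to choose orthonormal pairs $(u_1,u_2)$ and $(u_1',u_2')$ with $u_1,u_2'\perp e_3$ and with images $(x,y)$ under $\mu_P$ and $\mu_Q$.

In either case, complete the two pairs to unitary bases of equal determinant. The third vectors have the same image because $\sum P_j=\sum Q_j$. Lemma 3.1 now applies to the matrix $A\in\mathrm{SU}(3)$ with $Au_j'=u_j$. ∎

## 4. Proof of Theorem A

Throughout this section the triangles are in general position.

### 4.1. Proof of Theorem A, Part (1)

Each of (I) and (II) requires that $F$ meets $\Delta_P$ and that $E$ meets $\Delta_Q$. So a good pair exists whenever (E) holds. The following proposition supplies the new cases.

**Proposition 4.1.** *If a vertex of one triangle lies in the interior of the other, then there is a good pair.*

*Proof.* We may assume that $P_3$ lies in the interior of $\Delta_Q$, and that every edge of $\Delta_Q$ meets $\Delta_P$.

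*Step 1: the choice of $F$.* Write $P_3=\sum\beta_jQ_j$ with $\beta_j>0$ and $\sum\beta_j=1$. Let $\kappa$ be the affine function with $\kappa(P_3)=1$ and $\kappa(P_1)=\kappa(P_2)=0$, and put $\kappa_j=\kappa(Q_j)$. Then
$$\sum\beta_j\kappa_j=1,\qquad\sum\kappa_j=1,\tag{4.1}$$
where the second equation holds because the centroids agree.

For $\{i,j,k\}=\{1,2,3\}$, let $f_k=\beta_i\kappa_j+\beta_j\kappa_i$. By (4.1),
$$f_1+f_2+f_3=\Big(\sum\beta_j\Big)\Big(\sum\kappa_j\Big)-\sum\beta_j\kappa_j=0 .$$
If all $f_k$ vanished, the three numbers $\kappa_j/\beta_j$ would be pairwise opposite. They would then be zero, contradicting (4.1). So some $f_k$ is negative.

Relabel the $Q_j$ so that $f_3<0$ and $\kappa_2\le\kappa_1$, and take $F=[Q_1,Q_2]$. Consider the two points
$$y_0=\frac{\beta_2Q_1+\beta_1Q_2}{\beta_1+\beta_2},\qquad\bar y_0=\frac{\beta_1Q_1+\beta_2Q_2}{\beta_1+\beta_2}$$
of $F$. Then $\kappa(y_0)<0$, and $P_3$ lies strictly between $Q_3$ and $\bar y_0$.

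*Step 2: the choice of $E$.* Let $H$ be the closed half-plane which contains $Q_1$ and is bounded by the line through $Q_3$ and $P_3$. Thus $H\cap F=[Q_1,\bar y_0]$.

The edge $[Q_1,Q_3]$ lies in $H$ and meets $\Delta_P$ in a point other than $P_3$. Hence $P_m\in H$ for some $m\in\{1,2\}$. Take $E=[P_3,P_m]$, so that $E\subset H$.

*Step 3: condition (II) fails.* Suppose that $(x,y)$ is a solution. Since $y\in\Delta_P$, we have $\kappa(y)\ge0>\kappa(y_0)$. The function $\kappa$ is non-increasing along $F$ from $Q_1$ to $Q_2$, so $y\in[Q_1,y_0)$.

Reflecting gives $\bar y\in[Q_2,\bar y_0)$, and thus $\bar y\notin H$. Therefore
$$x\in E\cap[Q_3,\bar y]\subset H\cap[Q_3,\bar y]=\{Q_3\}.$$
So $Q_3$ lies on $E$, contrary to general position.

*Step 4: condition (I) fails.* Suppose that $z\in E\cap F$. Then $z\in[Q_1,\bar y_0]$, and $z\ne Q_1$ by general position.

Let $\Gamma$ be the cone with apex $P_3$ spanned by $\Delta_P$. Its angle is less than $\pi$, and $\kappa<1$ on $\Gamma\setminus\{P_3\}$. Since $P_3$ is interior to $\Delta_Q$, the set $\Gamma\cap\partial\Delta_Q$ is an arc. This arc has $z$ as an endpoint, and it meets all three edges of $\Delta_Q$. There are two possibilities.

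- The arc leaves $z$ towards $Q_2$. To reach $[Q_1,Q_3]$, it must contain both $\bar y_0$ and $Q_3$. These lie on opposite rays from $P_3$, which is impossible.
- The arc leaves $z$ towards $Q_1$. To reach $[Q_2,Q_3]$, it must contain both $Q_1$ and $Q_3$. Then $\kappa_3<1$ and $\kappa_2\le\kappa_1<1$, contradicting $\sum\beta_j\kappa_j=1$.

Hence $(E,F)$ is good. ∎

Suppose now that there is no good pair. Then every edge meets the other triangle, and by Proposition 4.1 both of its endpoints lie outside that triangle. By general position, it crosses exactly two edges. So the triangles form a hexagram. Together with Proposition 3.2, this proves Part (1). ∎

**Example 4.2.** Let
$$p=(-6,6,0),\quad a=(-1,-1,2),\quad q=(-1,-1,2),\quad b=(4,-4,0).$$
The numbers $l_\sigma$ are $20,-7,47$ for the even permutations and $4,25,-17$ for the odd ones.

The vertex $P_3=(0,2)$ is interior to $\Delta_Q$, and $Q_3=(2,0)$ is interior to $\Delta_P$. The edges $[P_1,P_2]$ and $[Q_1,Q_2]$ cross. So every edge meets the interior of the other triangle, and (E) fails.

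In the proof above, $\beta=(\tfrac7{12},\tfrac1{12},\tfrac13)$ and $(\kappa_j)=(\tfrac53,-1,\tfrac13)$, so $f_3=-\tfrac49$. The pair $([P_2,P_3],[Q_1,Q_2])$ is good.

### 4.2. Proof of Theorem A, Part (2)

Suppose that the triangles form a hexagram. Choose disjoint edges $E$ and $F$. Then $E$ crosses both edges of $\Delta_Q$ at $Q_*$, and $F$ crosses both edges of $\Delta_P$ at $P_*$. Hence
$$\varphi(y)=[Q_*,\bar y]\cap E,\qquad\psi(x)=[P_*,\bar x]\cap F$$
define projective maps $\varphi\colon F\to E$ and $\psi\colon E\to F$. Their images lie in the interiors of the edges.

The solutions of (II) correspond to the fixed points of $\varphi\circ\psi$. This is a projective map of $E$ into its interior. It therefore has at least one fixed point and, not being the identity, at most two.

Let $[A]$ carry a zero curvature plane of $g_{E,F}$. Since (I) fails, the proof of Proposition 3.2 gives bases with $u_1,u_2'\perp e_3$. Expanding $e_3$ in both bases yields
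$$|A_{33}|^2=|\langle u_3,e_3\rangle|^2\,|\langle u_3',e_3\rangle|^2=(1-\tau)(1-\tau'),$$
where
$$y=\tau P_*+(1-\tau)\bar x,\qquad x=\tau'Q_*+(1-\tau')\bar y .$$
The triangles are non-degenerate, so $(x,y)$ determines $\tau$ and $\tau'$.

Thus all zero curvature planes lie over at most two level sets of $|A_{33}|$. These level sets are closed and have measure zero. ∎

**Remark 4.3.** For a hexagram, every pair of edges satisfies (I) or, as just shown, (II). So Part (1) is sharp for the metrics $g_{E,F}$.

## 5. Proof of Theorem B

We show that a generic plane near the one in Example 4.2 is determined, up to equivalence, by the diffeomorphism type of its orbifold.

### 5.1. The orders of the local groups

Each $l_\sigma$ is an element of $\Lambda^2V^*$ evaluated on a basis of $\Pi$. It is the pull-back of an area form of $\mathfrak t$ under the map $(x,y)\mapsto x-y_\sigma$, where $(y_\sigma)_i=y_{\sigma(i)}$. We write $\ell(\Pi)\in\mathbb{RP}^5$ for the point with coordinates $l_\sigma$.

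Let $\Pi^\perp$ denote the orthogonal complement of $\Pi$ with respect to $B$.

**Lemma 5.1.** *The $l_\sigma$ form a basis of $\Lambda^2V^*$, so $\ell$ embeds $\mathrm{Gr}_2(V)$ as a smooth quadric. If a signed permutation of the coordinates preserves this quadric, then it acts as an equivalence, possibly composed with $\Pi\mapsto\Pi^\perp$.*

*Proof.* Up to a common non-zero factor, $l_\sigma\wedge l_\rho$ is the determinant of the endomorphism $y\mapsto y_\sigma-y_\rho$ of $\mathfrak t$. This determinant is $3\operatorname{sgn}\sigma$ if $\sigma^{-1}\rho$ is a 3-cycle, and $0$ otherwise.

So the Gram matrix of the wedge product consists of two blocks, one for each parity. Each block has zero diagonal and equal non-zero entries off the diagonal. This matrix is invertible. Hence the $l_\sigma$ form a basis, and $\ell$ is the Plücker embedding.

A signed permutation preserving the quadric preserves the Gram matrix up to a factor. It must preserve the partition into even and odd permutations. Moreover, the products $\varepsilon_\sigma\varepsilon_\rho$ of its signs agree for the three pairs in a class. So its signs are constant on each class.

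The equivalences permute the coordinates, up to sign, by the maps $\sigma\mapsto\rho\sigma\rho'$ and $\sigma\mapsto\sigma^{-1}$. These generate a group of order 72, which is the full group of permutations preserving the partition. It remains to identify the map which changes the signs on one class.

The kernel of $l_\sigma$ is the plane $\{x=y_\sigma\}$, which is its own $B$-orthogonal complement. Hence $l_\sigma$ is an eigenvector of the Hodge star of $B$. The two eigenspaces are three-dimensional and orthogonal for the wedge product. By the form of the Gram matrix, they are spanned by the even and the odd $l_\sigma$, respectively. So the sign change is induced by the Hodge star, which sends $\Pi$ to $\Pi^\perp$. ∎

### 5.2. Separating a plane from its complement

Suppose that $B|_\Pi$ is non-degenerate and indefinite. Let $n_1,n_2$ span its two null lines, normalized by $|x|=|y|=1$. When both $C(n_i)$ are non-zero, put
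$$J(\Pi)=\{r,r^{-1}\},\qquad r=\frac{C(n_1)^2}{C(n_2)^2}.$$

By (2.1) and (2.2), the real cohomology ring and $p_1$ determine:

- the form $B|_\Pi$, up to a factor;
- the cubic $C|_\Pi$, up to a factor and modulo $B$;
- the form $|y|^2$, modulo $B$.

Hence both the existence and the value of $J(\Pi)$ are diffeomorphism invariants of $\mathcal O_\Pi$.

**Lemma 5.2.** *Among the planes on which $B$ is non-degenerate and indefinite, there is an open dense set on which $J(\Pi)$ and $J(\Pi^\perp)$ are defined and different.*

*Proof.* Identify $\mathfrak t$ isometrically with $\mathbb C$ so that $x_1x_2x_3$ is a constant multiple of $\operatorname{Re}x^3$. The normalized null vectors are
$$n(\alpha,\gamma)=\big(e^{i(\alpha+\gamma)},e^{i(\alpha-\gamma)}\big).$$
The value of $C$ on $n(\alpha,\gamma)$ is a fixed multiple of $\sin3\alpha\,\sin3\gamma$. The $B$-product of $n(\alpha,\gamma)$ and $n(\alpha',\gamma')$ is $-2\sin(\alpha-\alpha')\sin(\gamma-\gamma')$.

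So if the null lines of $\Pi$ are spanned by $n(\alpha_1,\gamma_1)$ and $n(\alpha_2,\gamma_2)$, those of $\Pi^\perp$ are spanned by $n(\alpha_1,\gamma_2)$ and $n(\alpha_2,\gamma_1)$. Put
$$\xi=\frac{\sin^23\alpha_1}{\sin^23\alpha_2},\qquad\eta=\frac{\sin^23\gamma_1}{\sin^23\gamma_2}.$$
Then
$$J(\Pi)=\{(\xi\eta)^{\pm1}\},\qquad J(\Pi^\perp)=\{(\xi/\eta)^{\pm1}\}.$$
These are defined and different when none of the four sines vanishes and $\xi,\eta\ne1$. The four angles are local coordinates for $\Pi$, so this is an open dense condition. ∎

### 5.3. Conclusion of the proof

On the plane of Example 4.2 we have $B=66s^2-26t^2$. So this plane has a neighborhood $\mathcal U_0$ on which:

- the triangles are in general position, $P_3$ is interior to $\Delta_Q$, and (E) fails;
- $B$ is non-degenerate and indefinite;
- all $l_\sigma$ are non-zero and their ratios are bounded.

Let $\mathcal U\subset\mathcal U_0$ be the set of planes satisfying the following conditions.

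(a) No ratio $l_\sigma/l_\rho$ with $\sigma\ne\rho$ is an integer.

(b) If $g$ is a signed permutation and $g\ell(\Pi)$ lies on the quadric, then $g$ preserves the quadric.

(c) $J(\Pi)$ and $J(\Pi^\perp)$ are defined and different.

Conditions (a) and (b) remove finitely many proper algebraic subsets of the Grassmannian. Together with Lemma 5.2, this shows that $\mathcal U$ is open and dense in $\mathcal U_0$.

Let $\Pi\in\mathcal U$ be rational. By Theorem A, $\mathcal O_\Pi$ admits positive curvature.

We claim that its six vertices are exactly the points whose local group fixes no non-zero tangent vector. At any other point, the local group is trivial or fixes the tangent plane of one of the nine spheres. At $*_\sigma$ the local group is non-trivial by (a). If it fixed a non-zero vector, it would equal the group of an adjacent sphere. Then $l_\sigma$ would divide the order at the other end of that sphere, contradicting (a). This proves the claim.

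Now suppose that $\mathcal O_\Pi$ is diffeomorphic to $\mathcal O_{\Pi'}$. The six vertices must be mapped to the six vertices, preserving the orders of the local groups. Hence $\ell(\Pi')=g\ell(\Pi)$ for a signed permutation $g$.

By (b) and Lemma 5.1, $\Pi'$ is equivalent to $\Pi$ or to $\Pi^\perp$. Condition (c) excludes the second possibility. So $\Pi'$ is equivalent to $\Pi$, and in particular it does not satisfy (E).

Finally, $\mathcal U$ contains infinitely many rational planes, and each equivalence class is finite. So infinitely many diffeomorphism types occur. ∎

## 6. Proof of Theorem C

The matrix of differences $p_i-q_j$ is
$$\begin{pmatrix}0&n&-2m-n\\ m&m+n&-m-n\\ m&m+n&-m-n\end{pmatrix}.$$
An element $z$ of the circle fixes $A$ if and only if $z^{p_i-q_j}=1$ whenever $A_{ij}\ne0$. Let $L\cong\mathrm U(2)$ be the subgroup of $\mathrm{SU}(3)$ preserving $\mathbb Ce_1$.

*The singular set.* If $A\notin L$, then both the first column and the first row of $A$ have a non-zero off-diagonal entry. So an element fixing $A$ satisfies $z^m=1$, and also $z^n=1$ or $z^{2m+n}=1$. Since $\gcd(m,n)=1$, this forces $z=1$.

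On $L$, the circle acts by right multiplication with $\operatorname{diag}(z^{m+n},\bar z^{m+n})\in\mathrm{SU}(2)$. The isotropy group is $\mathbb Z_{m+n}$ at every point of $L$. Thus $E_{p,q}$ is an effective orbifold with singular set
$$\Sigma=\mathrm U(2)/S^1\cong S^1\times\big(\mathrm{SU}(2)/S^1\big)=S^1\times S^2 .$$
Its orbifold fundamental group is trivial, because $\mathrm{SU}(3)$ is simply connected and the circle is connected.

*The metric.* Give $E_{p,q}$ the two-sided metric, and suppose that $[A]$ carries a zero curvature plane. By Lemma 3.1 with $d=1$, there is a unit vector $u'\perp e_3$ with
$$\mu_Q(u')=\mu_P(Au').$$
The left side lies in $[-n,0]$ and the right side lies in $[0,m]$. So both vanish.

This forces $u'\in\mathbb Ce_1$ and $Au'\in\mathbb Ce_1$. Hence $A\in L$. The metric is therefore positively curved at every regular point.

*The obstruction.* Let $g$ be any Riemannian metric on $E_{p,q}$. In an orbifold chart, $\Sigma$ is the fixed point set of the local group $\mathbb Z_{m+n}$, which acts by isometries. So $\Sigma$ is a closed, totally geodesic 3-manifold.

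If $g$ were positively curved, then $\Sigma\cong S^1\times S^2$ would be positively curved as well. This contradicts the Bonnet–Myers theorem.

Different values of $m+n$ give non-diffeomorphic orbifolds, so there are infinitely many such examples. ∎
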